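# Dissipative weak solutions of the compressible Navier–Stokes equations with inflow and outflow below the exponent 3/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwon, Novotný and Satko constructed dissipative weak solutions of the three-dimensional barotropic Navier–Stokes system with general inflow–outflow data for $\gamma>3/2$. We prove their theorem for $\gamma>6/5$. For $\gamma>9/8$ we construct renormalized weak solutions that satisfy stability and weak–strong uniqueness. The density is locally integrable to every power below $\gamma+1/3$, which is Serre's exponent for inviscid gases.

## 1. Results

### 1.1 Setting

Let $\Omega\subset\mathbb R^3$ be a bounded $C^2$ domain with outer normal $\mathbf n$. Put $Q_T=(0,T)\times\Omega$ and $d=\operatorname{dist}(\cdot,\partial\Omega)$. We consider
$$\partial_t\rho+\operatorname{div}m=0,\qquad \partial_tm+\operatorname{div}(m\otimes u)+\nabla p(\rho)=\operatorname{div}S(\nabla u),\qquad m=\rho u,$$
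where $S(\nabla u)=\mu(\nabla u+\nabla u^{\top})+\lambda\operatorname{div}u\,I$, $\mu>0$ and $\lambda\ge0$. The data are
$$(\rho,m)(0)=(\rho_0,\rho_0u_0),\qquad u|_{\partial\Omega}=u_B,\qquad \rho|_{\Gamma_{\rm in}}=\rho_B,\qquad \Gamma_{\rm in}=\{u_B\cdot\mathbf n<0\}.$$

Apart from the range of $\gamma$, our hypotheses are those of [KNS]:

- $u_B\in C^2(\partial\Omega)$ and $0<\rho_B\in C(\overline{\Gamma}_{\rm in})$.
- $p\in C[0,\infty)\cap C^1(0,\infty)$, $p(0)=0$ and $p'>0$. Moreover $p'(\rho)\ge a_1\rho^{\gamma-1}-a_3$ and $p(\rho)\le a_2\rho^\gamma+a_3$, with $a_i>0$.
- $\rho_0\ge0$, $\int\rho_0>0$ and $\int(\rho_0|u_0|^2+\rho_0^\gamma)<\infty$.

Extend $u_B$ to a field in $C^1(\overline\Omega)$ and set
$$v=u-u_B,\qquad H(\rho)=\rho\int_1^\rho\frac{p(s)}{s^2}\,ds,\qquad E(\rho|R)=H(\rho)-H(R)-H'(R)(\rho-R).$$

A *renormalized weak solution* has
$$0\le\rho\in C_w([0,T];L^\gamma),\quad m\in C_w([0,T];L^{2\gamma/(\gamma+1)}),\quad \rho|u|^2\in L^\infty_tL^1_x,\quad v\in L^2_tH^1_0.$$
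It attains the initial data, solves the momentum equation in $\mathcal D'(Q_T)$, and satisfies
$$\Big[\int_\Omega b(\rho)\varphi\Big]_0^\tau=\int_0^\tau\!\!\int_\Omega\Big(b(\rho)(\partial_t\varphi+u\cdot\nabla\varphi)+(b(\rho)-\rho b'(\rho))\varphi\operatorname{div}u\Big)+\int_0^\tau\!\!\int_{\Gamma_{\rm in}}b(\rho_B)|u_B\cdot\mathbf n|\varphi. \tag{1.1}$$
Here $\tau\in[0,T]$ and $\varphi\in C_c^1([0,T]\times(\Omega\cup\Gamma_{\rm in}))$. The function $b$ is either the identity or *admissible*, meaning that $b\in C^1[0,\infty)$ and $b'$ has compact support.

A *test pair* is $(R,U)\in C^1(\overline{Q_T})$ with $R>0$, $U|_{\partial\Omega}=u_B$ and $\partial_tR+\operatorname{div}(RU)=0$. Put
$$\mathcal E=\int_\Omega\Big(\tfrac12\rho|u-U|^2+E(\rho|R)\Big).$$
Let $K\ge0$ be the least number such that $\xi\cdot(\xi\cdot\nabla)u_B\ge-K|\xi|^2$ for all vectors $\xi$ tangent to $\partial\Omega$.

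For a function $0\le D\in L^\infty(0,T)$, consider the following inequalities, for a.e. $\tau$ and all test pairs:
$$\begin{aligned}&\Big[\int_\Omega\big(\tfrac12\rho|v|^2+H(\rho)\big)\Big]_0^\tau+D(\tau)+\int_0^\tau\!\!\int_\Omega S(\nabla u):\nabla v\\&\quad\le\int_0^\tau\!\!\int_{\Gamma_{\rm in}}H(\rho_B)|u_B\cdot\mathbf n|-\int_0^\tau\!\!\int_\Omega\big(p(\rho)\operatorname{div}u_B+\rho v\cdot(u\cdot\nabla)u_B\big)+2K\int_0^\tau D,\end{aligned}\tag{1.2}$$
$$\begin{aligned}&[\mathcal E]_0^\tau+D(\tau)+\int_0^\tau\!\!\int_\Omega S(\nabla u):\nabla(u-U)\\&\quad\le\int_0^\tau\!\!\int_{\Gamma_{\rm in}}E(\rho_B|R)|u_B\cdot\mathbf n|+\int_0^\tau\!\!\int_\Omega\rho(U-u)\cdot\Big(\partial_tU+(u\cdot\nabla)U+\frac{\nabla p(R)}R\Big)\\&\qquad-\int_0^\tau\!\!\int_\Omega\big(p(\rho)-p(R)-p'(R)(\rho-R)\big)\operatorname{div}U+2K\int_0^\tau D.\end{aligned}\tag{1.3}$$

With $D=0$ these are, after rearrangement, the energy and relative energy inequalities of [KNS]. The solution is then called *dissipative*.

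In [KNS], (1.2) is written with a particular Lipschitz extension $u_\infty$ of $u_B$. The choice is immaterial. To change extension, test the momentum equation with $u_B-u_\infty$ and the continuity equation with $(|u_B|^2-|u_\infty|^2)/2$. Both functions are Lipschitz and vanish on $\partial\Omega$.

### 1.2 Previous results

The classical theory is due to Lions [L] for $\gamma\ge9/5$ and to Feireisl, Novotný and Petzeltová [FNP] for $\gamma>3/2$. Chang, Jin and Novotný [CJN] treated general inflow–outflow data for $\gamma>3/2$. We use the following result to construct approximations.

**Theorem A** ([KNS, §2]). *If $\gamma>3/2$, there is a renormalized weak solution satisfying (1.2) and (1.3) with $D=0$.*

Stability and weak–strong uniqueness for these solutions are also proved in [KNS]. To my knowledge, $3/2$ is still the best threshold for weak solutions with inflow and outflow. The generalized solutions of [AFN] exist for $\gamma>1$, but their momentum equation contains a defect measure.

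Two recent preprints go below $3/2$ without inflow or outflow.

- Hong, Peng and Zhu [HPZ] treat the torus for $\gamma>4/3$ and obtain $\rho\in L^q$ for $q<\gamma+1/6$. They remark that their result extends to $\mathbb R^3$ and to smooth bounded domains.
- Liu and Zhang [LZ] treat $\mathbb R^3$ for $\gamma>9/8$, through a bound on $m$ in $L^2_tH^{-1+\sigma}_x$.

### 1.3 The new theorem

**Theorem 1.** *Let $9/8<\gamma\le2$. There is a renormalized weak solution with the following properties.*

**(a)** *Inequalities (1.2) and (1.3) hold with some $0\le D\in L^\infty(0,T)$.*

**(b)** *If $\gamma>6/5$, or if $K=0$, they hold with $D=0$. In particular, Theorem A holds for every $\gamma>6/5$.*

**(c)** *$\rho\in L^q_{\rm loc}(Q_T)$ for every $q<\gamma+1/3$.*

**(d)** *Suppose $p\in C^2(0,\infty)$, and let $(R,U)$ be a test pair that also solves the momentum equation. Then, for a.e. $\tau$,*
$$\mathcal E(\tau)+D(\tau)+\int_0^\tau\|\nabla(u-U)\|_2^2\le C\Big(\mathcal E(0)+\int_0^T\!\!\int_{\Gamma_{\rm in}}|\rho_B-R|^2\Big).$$
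*In particular, $(\rho,u)=(R,U)$ if the data agree.*

The condition $K=0$ holds if $u_B$ is a rigid motion on each component of $\partial\Omega$. This covers no-slip conditions, and a uniform stream prescribed around a fixed obstacle. Part (c) improves the exponent $\gamma+1/6$ of [HPZ] and, for $\gamma<2$, the classical exponent $5\gamma/3-1$.

The theorem has two limits. The threshold $9/8$ equals the whole-space threshold of [LZ]; I do not lower it. Also, when $9/8<\gamma\le6/5$ and $K>0$, I do not prove that $D$ can be removed. It represents kinetic energy concentrated on $\partial\Omega$ and does not appear in the equations.

**Method and credit.** Section 2 extends Serre's determinant inequality [S] to tensors with an $L^2$ viscous stress, with an arbitrarily small loss. Convex test functions from optimal transport go back to [S], and determinant methods for viscous flow appear in [HPZ, LZ]. The smoothing in Lemma 2 uses the self-concordance of log-Laplace transforms, as in [BE].

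Section 3 deduces a local form of the momentum bound of [LZ]. Section 4 contains the boundary estimates, and Section 5 the pressure estimate. The compactness argument in Section 6 follows [L, FNP], with the use of fractional momentum bounds from [LZ] and the variance formulation of [LZ, Y]. No result of the recent preprints is assumed.

## 2. A determinant inequality with viscous stress

Write $z=(t,x)\in\mathbb R^4$, let $e_0$ be the time direction, and let $J=\operatorname{diag}(0,1,1,1)$. For symmetric matrices put
$$|\xi|_G^2=G\xi\cdot\xi,\qquad h(G)=G:J,\qquad \mathcal LG=G+h(G)\,e_0\otimes e_0 .$$

A *cell* is an ellipsoid $Q=\{|z-z_Q|_G^2\le a\}$, together with its parameters $(G,a)$, such that
$$0<a\le1,\qquad G\ge I,\qquad G\ge h(G)\,e_0\otimes e_0 .$$
Let $sQ$ denote its concentric dilate, and put $w(Q)=|Q|\det G$. If $G'$ is the spatial block of $G$, then
$$\det G\ge h(G)\det G'\ge h(G)^2/3. \tag{2.1}$$

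We use two known facts.

1. Every probability measure on the closed unit ball is the image of normalized Lebesgue measure on that ball under the gradient of a convex function [B].
2. A log-concave probability density on $\mathbb R^4$ with mean zero and covariance $I$ is bounded by $Ce^{-c|y|}$, with absolute constants [KS, Theorem 2(a)].

By the second fact, such a density has bounded third moments. Its maximum is bounded below by Chebyshev's inequality, so its maximum points lie in a fixed ball.

**Lemma 2.** *Let $Q$ be a cell with parameters $(G,a)$, let $\mathfrak m\ne0$ be a finite positive measure on $Q$, and let $k\ge1$. There are $\psi\in C_c^\infty(3Q)$ and finitely many cells $Q_i$ covering $Q$, with parameters $(G_i,a_i)$, such that $G_i=\mathcal LM_i$, $M_i\ge G$, and:*

1. *$a_i\le a/k$, $\;a_iG_i\le aG$, $\;3Q_i\subset2Q$ and $\sum_i1_{3Q_i}\le C$;*
2. *$\sum_iM_i1_{3Q_i}\le C(D^2\psi+CG)$ on $3Q$;*
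3. *$|D_x^2\psi|\le Ck\,h(G)$ and $|\partial_t\psi|\le C(aG_{00})^{1/2}$;*
4. *$\mathfrak m(Q_i)/\mathfrak m(Q)\le C\,w(Q_i)/w(Q)$.*

*There is also a "plain" subdivision, with $\psi=0$, that satisfies 1–3 and $w(Q)\le Ck^2w(Q_i)$. The constant $C$ is absolute.*

*Proof.* Use the coordinates $z=z_Q+a^{1/2}G^{-1/2}\zeta$, divide functions by $a$, and replace each matrix $M$ by $G^{-1/2}MG^{-1/2}$. Then $Q$ becomes the unit ball $B$. The map $\mathcal L$ becomes an order-preserving linear map with $\mathcal LM\ge M$ for $M\ge0$, and $\mathcal LI\le2I$.

Let $\phi$ be convex, with $\nabla\phi$ transporting normalized Lebesgue measure on $B$ to $\mathfrak m/\mathfrak m(B)$. Define
$$\Phi(\zeta)=\frac{|\zeta|^2}2+\frac1k\log\int_Be^{k(\zeta\cdot y-\phi(y))}\,dy .$$
The probability density on $B$ proportional to this integrand is log-concave. Let $\bar y(\zeta)$ be its mean and $\Sigma(\zeta)$ its covariance. Then
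$$\nabla\Phi=\zeta+\bar y,\qquad M:=D^2\Phi=I+k\Sigma,\qquad I\le M\le(1+k)I .$$

The third derivative of $\Phi$ is $k^2$ times the third central moment. Hence
$$|D^3\Phi[\xi,\xi,\eta]|\le Ck^{1/2}|\xi|_M^2|\eta|_M .$$
Integrate along a segment in direction $\eta$, first with $\xi=\eta$ and then with arbitrary $\xi$. This gives an absolute $c_0\in(0,1]$ such that
$$|\zeta'-\zeta|_{M(\zeta)}\le c_0k^{-1/2}\quad\Longrightarrow\quad\tfrac12M(\zeta)\le M(\zeta')\le2M(\zeta). \tag{2.2}$$
The same implication then holds with $\mathcal LM$ in place of $M$.

Put $\ell=c_0k^{-1/2}/10$ and $\mathcal O(\zeta,s)=\{|\cdot-\zeta|_{\mathcal LM(\zeta)}\le s\}$. Choose a maximal family of points $\zeta_i\in B$ for which the sets $\mathcal O(\zeta_i,\ell/4)$ are disjoint. It is finite, because their volumes are bounded below.

By (2.2), the sets $Q_i=\mathcal O(\zeta_i,\ell)$ cover $B$. By (2.2) and comparison of volumes, their triples have bounded overlap. Set $M_i=M(\zeta_i)$ and $a_i=\ell^2a$. Property 1 follows from $3\ell\le1$ and $2(1+k)\ell^2\le1$.

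Take $\psi=\chi\,(\Phi-\Phi(0))$, where $0\le\chi\le1$ is a fixed cutoff, equal to one on $2B$ and supported inside $3B$. Then $|\nabla\psi|\le C$ and $D^2\psi=\chi M+O(1)$. With (2.2), this gives 2 and 3.

To prove 4, suppose $\nabla\phi(y)=\zeta\in Q_i$. Then $y$ maximizes the density associated with $\zeta$, so $|y-\bar y(\zeta)|_{\Sigma(\zeta)^{-1}}\le C$. On $Q_i$ we have $D\bar y=k\Sigma\le2M_i$. Therefore
$$|y-\bar y(\zeta_i)|_{M_i^{-1}}\le Ck^{-1/2}.$$
Measuring this ellipsoid gives
$$\frac{\mathfrak m(Q_i)}{\mathfrak m(Q)}\le Ck^{-2}(\det M_i)^{1/2}\le C\ell^4(\det\mathcal LM_i)^{1/2}=C\,\frac{w(Q_i)}{w(Q)} .$$

For the plain subdivision, use the same covering argument with $M\equiv I$. ∎

**Proposition 3.** *Let $Q$ be a cell with parameters $(G,a)$. On $3Q$, let $\mathsf T\in L^1$ be symmetric and positive semidefinite, with $\mathsf T\ge c_*\mathsf T_{00}J$ for some $c_*>0$. Suppose that $S\in L^2$, $f\in L^1$ and*
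$$\int\mathsf T:D^2\psi=\int S:D_x^2\psi+\int f\,\partial_t\psi\qquad(\psi\in C_c^\infty(3Q)).$$
*Let $F\ge0$ satisfy $F^3\le\det\mathsf T$ and $|F(z)-F(z')|\le L|z-z'|^{1/3}$ on $3Q$, where $L\ge1$. Then, for every $\varepsilon>0$,*
$$w(Q)^{1/4}\Big(\int_{Q\cap\{F\ge1\}}F\Big)^{3/4}\le C_{\varepsilon,c_*}L^\varepsilon\Big(\int_{3Q}G:\mathsf T+w(Q)^{1/2}\|S\|_{L^2(3Q)}+(aG_{00})^{1/2}\|f\|_{L^1(3Q)}\Big).$$

*Proof.* Let $X$ be the integral on the left. We may assume $X>0$. Put $w_0=w(Q)$ and
$$\mathfrak m=(w_0/X)\,F\,1_{Q\cap\{F\ge1\}}\,dz,$$
a measure of mass $w_0$. Fix an integer $j_*\ge12/\varepsilon$ and set $k=(16L^3)^{2/j_*}$.

*The tree.* We construct $j_*$ generations of cells, starting from $Q$. Each cell $Q'$ carries the restriction of $\mathfrak m$ to a Borel subset of $Q'$. Call its mass $\mathfrak m_{Q'}$.

If $\mathfrak m_{Q'}\ge k^{-2}w(Q')$, call $Q'$ *active* and subdivide it by Lemma 2, using the measure it carries. Otherwise use the plain subdivision. In either case, partition its Borel set among the children and discard children of mass zero.

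In generation $j$, the masses sum to $w_0$ and the triples overlap at most $C^j$ times. Moreover,
$$\mathfrak m_{Q'}\le C^jw(Q'). \tag{2.3}$$
For children of an active cell, this follows inductively from property 4. For a child $Q''$ of an inactive cell $Q'$, we have $\mathfrak m_{Q''}\le k^{-2}w(Q')\le Cw(Q'')$.

*Upper bound.* Let $A_j$ be the sum of $\int_{3Q'}G_{Q'}:\mathsf T$ over generation $j$. The hypothesis on $\mathsf T$ gives
$$\mathcal LM:\mathsf T\le(1+c_*^{-1})\,M:\mathsf T\qquad(M\ge0).$$
Properties 1–3 and the equation therefore yield
$$A_{j+1}\le CA_j+Ck\sum_{Q'\text{ active}}h(G_{Q'})\int_{3Q'}|S|+C^{j+1}(aG_{00})^{1/2}\|f\|_1 .$$
For an active cell, (2.1) gives $h(G_{Q'})^2|Q'|\le3k^2\mathfrak m_{Q'}$. By Cauchy–Schwarz, the sum over active cells is at most $C^{j+1}k\,w_0^{1/2}\|S\|_2$. Hence
$$A_{j_*}\le C^{j_*}\big(A_0+k^2w_0^{1/2}\|S\|_2+(aG_{00})^{1/2}\|f\|_1\big). \tag{2.4}$$

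*Lower bound.* A cell $Q'$ of the last generation has diameter at most $2k^{-j_*/2}=(2L)^{-3}$ and meets $\{F\ge1\}$. Thus $F_{Q'}\le F\le2F_{Q'}$ on $Q'$, where $F_{Q'}=\min_{Q'}F$. In particular,
$$F_{Q'}|Q'|\ge\frac{X\,\mathfrak m_{Q'}}{2w_0}.$$
By the matrix arithmetic–geometric mean inequality and (2.3),
$$\int_{Q'}G_{Q'}:\mathsf T\ge4\,w(Q')^{1/4}(F_{Q'}|Q'|)^{3/4}\ge C^{-j_*}\mathfrak m_{Q'}(X/w_0)^{3/4}.$$
Summing gives $A_{j_*}\ge C^{-j_*}w_0^{1/4}X^{3/4}$. Combine this with (2.4) and $k^2\le CL^\varepsilon$. ∎

## 3. Approximate solutions and the interior momentum bound

From now on $9/8<\gamma\le2$, and
$$\alpha=\frac{8\gamma-9}6>0 .$$
Apply Theorem A, with exponent $5$, to the pressure $p_n(\rho)=p(\rho)+n^{-6}\rho^5$ and the initial density $\min(\rho_0,n)$. Keep the other data unchanged. Call the solutions $(\rho_n,u_n)$.

In Sections 3–5 we omit the index $n$. **All constants are independent of $n$.** Put
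$$e=\rho|u|^2,\qquad P=p_n(\rho)+1,\qquad S=S(\nabla u).$$
If $H_n$ is the potential associated with $p_n$, then $H_n+C$ and $p_n+1$ are uniformly comparable for a suitable $C$. So (1.2) and Gronwall's lemma give
$$\|e+P\|_{L^\infty_tL^1_x}+\|u\|_{L^2_tH^1_x}\le C,\qquad P\ge c(1+\rho^\gamma). \tag{3.1}$$

Consider the positive semidefinite tensor
$$\mathsf A=\rho\,(1,u)\otimes(1,u)+PJ .$$
Testing the two equations with $\partial_t\psi$ and $\nabla\psi$ gives
$$\int\mathsf A:D^2\psi=\int S:D_x^2\psi\qquad(\psi\in C_c^\infty(Q_T)). \tag{3.2}$$

Let $\omega\ge0$ be a smooth even kernel of integral one, supported in the unit ball of $\mathbb R^3$. For $0<r<1$ write $\omega_r=r^{-3}\omega(\cdot/r)$. On $\{d>r\}$ put
$$f_r=\omega_r*f,\qquad f^*(x)=r^{-3}\int_{B(x,r)}|f| .$$
For $Y\in\{1,\infty\}$ define
$$\Theta=r^2\rho_r,\qquad y=r^{5/2}|m_r|,\qquad g_Y=y\min(y,Y),\qquad \Psi=r^{-3}g_Y\min(\Theta,1).$$
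Cauchy–Schwarz and (3.1) give $g_Y\le y^2\le\Theta\,r^3e_r\lesssim\Theta$. Consequently, for every $\kappa>0$,
$$r^{-3}g_Y\le r^{-\kappa}\Psi+r^\kappa e_r,\qquad \Psi\lesssim r^{-3}\Theta^\gamma\lesssim r^{2\gamma-3}P_r. \tag{3.3}$$
For the first inequality, distinguish the cases $\Theta\ge r^\kappa$ and $\Theta<r^\kappa$.

**Lemma 4.** *Let $1\le\Lambda\le r^{-1/2}$ and $F=c\Lambda^{1/3}r^{-\alpha}\Psi$, where $c>0$ is a small fixed constant. For every cell with $3Q\subset(0,T)\times\{d>r\}$ and every $\varepsilon>0$,*
$$\begin{aligned}w(Q)^{1/4}\Big(\int_{Q\cap\{F\ge1\}}F\Big)^{3/4}\lesssim_\varepsilon r^{-\varepsilon}\Big(&\int_{3Q}(G:\mathsf A_r+G_{00}P_r)+w(Q)^{1/2}\|S_r\|_{L^2(3Q)}\\&+\Lambda(aG_{00})^{1/2}\int_{3Q}\min(y,Y)\,(e+P+|S|)^*\Big).\end{aligned}$$

*Proof.* We add a fictitious density at rest:
$$\mathsf T=\mathsf A_r+\beta\,e_0\otimes e_0,\qquad \beta=\Lambda r^{-3/2}\min(y,Y)^2 .$$
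Since $\beta\lesssim\Lambda r^{1/2}\rho_r\lesssim P_r$, we have $\mathsf T\ge c_*\mathsf T_{00}J$.

By (3.2), $\mathsf T$ satisfies the equation of Proposition 3 with stress $S_r$ and $f=-\partial_t\beta$. The momentum equation gives $|\partial_tm_r|\lesssim r^{-1}(e+P+|S|)^*$, so
$$|\partial_t\beta|\lesssim\Lambda\min(y,Y)\,(e+P+|S|)^* .$$

Where $\rho_r>0$, the spatial block of $\mathsf T$ dominates $m_r\otimes m_r/\rho_r+P_rI$. Also $P_r\gtrsim\rho_r^\gamma$. Hence
$$\det\mathsf T\ge\beta\,\frac{|m_r|^2}{\rho_r}P_r^2\gtrsim\Lambda r^{-9/2-4\gamma}g_Y^2\,\Theta^{2\gamma-1}\gtrsim\Lambda r^{-3\alpha}\Psi^3 .$$
The last step uses $\Theta\gtrsim g_Y$ and $\Theta^{2\gamma-2}\ge\min(\Theta,1)^3$. Where $\rho_r=0$ we have $F=0$.

Finally, $\rho_r$ and $m_r$ are bounded by $Cr^{-3}$. By (3.1) and the equations, they are Lipschitz in $x$ and $\frac12$-Hölder in $t$, with constants $Cr^{-4}$. So Proposition 3 applies with $L\le Cr^{-C}$. ∎

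We also use the telescoping identity, over dyadic $r$,
$$\varphi=\omega_{r_0}*\omega_{r_0}*\varphi+\sum_{r<r_0}(\omega_r+\omega_{2r})*(\omega_r-\omega_{2r})*\varphi. \tag{3.4}$$

**Proposition 5.** *For $\zeta\in C_c^\infty(Q_T)$ and $0<\sigma<\alpha/6$, the function $\zeta m$ is bounded in $L^2_tH^{-1+\sigma}(\mathbb R^3)$.*

*Proof.* Cover a compact set $\mathcal K\subset Q_T$ by finitely many small fixed cells with $G=\operatorname{diag}(3,1,1,1)$. Apply Lemma 4 with $\Lambda=1$, and note that $\Psi\lesssim r^\alpha$ on $\{F<1\}$. Then use (3.3) with $\kappa=\alpha/3$. For a larger compact set $\mathcal K'$ and all small $r$, we obtain
$$\int_{\mathcal K}r^{-3}g_Y\lesssim r^{\alpha/3}\Big(1+\int_{\mathcal K'}\min(y,Y)\,(e+P+|S|)^*\Big)^{4/3}. \tag{3.5}$$

First take $Y=1$, with $\omega$ supported in $B(0,1/2)$. For $\Omega'\Subset\Omega$, the function $W(t)=r^{-3}\int_{\Omega'}g_1\,dx$ is then bounded in $L^1_{\rm loc}(0,T)$.

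Next take $Y=\infty$ and the kernel $\tilde\omega=\omega*\omega$. The corresponding function $\tilde y$ satisfies
$$\tilde y\le\omega_r*y\lesssim W^{1/2}+W$$
on compact subsets of $\Omega'$, as one sees by splitting $y$ at $1$. Also $\|\tilde y\|_{L^2_{t,x}}\lesssim1$, because $\tilde y^2\lesssim r^2\tilde\omega_r*\rho$. Use the first bound against $(e+P)^*\in L^\infty_tL^1_x$ and the second against $|S|^*\in L^2$. The bracket in (3.5) is then bounded, and so
$$\int_{\mathcal K}r^2|\tilde\omega_r*m|^2\lesssim r^{\alpha/3}.$$

Apply (3.4), with kernel $\tilde\omega$, to $\zeta\varphi$. Since
$$\|(\tilde\omega_r-\tilde\omega_{2r})*(\zeta\varphi)\|_2\lesssim r^{1-\sigma}\|\varphi\|_{H^{1-\sigma}},$$
duality gives $\|\zeta m\|_{L^2H^{-1+\sigma}}\lesssim\sum_rr^{\alpha/6-\sigma}<\infty$. ∎

## 4. Estimates at the boundary

The signed distance is $C^2$ within some distance $d_0$ of $\partial\Omega$. Fix $\nu\in C^1(\overline\Omega)$ equal to $\nabla d$ on $\{d\le d_0\}$.

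**Lemma 6.** *Let $A,N\ge1$ and $0<\varepsilon<1$, and let $0<\delta\le d_0/A$. Let $Z\subset[0,T]\times\partial\Omega$ have at most $AN^5$ points, and put*
$$q(t,x)=\min_{(t',x')\in Z}\big(|t-t'|+N|x-x'|^2\big).$$
*Then*
$$\iint_{\{\delta/A\le d\le A\delta,\ q\le A\delta\}}\big(P+\rho(u\cdot\nu)^2\big)\le C_{A,\varepsilon}\,N\delta^{1-\varepsilon}.$$

*Proof.* Put
$$\phi(d)=\big(d^\varepsilon-(\delta/2A)^\varepsilon\big)_+,\qquad s=\frac q{2A^2d},\qquad \xi=\frac{\phi(d)}N(1-s)_+ .$$
We test the momentum equation with $\xi\nu$, which is Lipschitz and has compact spatial support.

On $\{\xi>0\}$ we have $\nabla\xi=\eta\nabla d+\mathbf b$, where
$$\eta=\frac1N\Big(\phi'(d)(1-s)+\frac{\phi(d)s}d\Big),\qquad \mathbf b=-\frac{\phi(d)\nabla q}{2A^2Nd}.$$
Set $\eta=0$ and $\mathbf b=0$ elsewhere. Since $|\nabla q|^2\le4Nq$, on $\{\xi>0\}$ we have
$$\frac{\varepsilon\phi(d)}{Nd}\le\eta\le\frac{d^{\varepsilon-1}}N,\qquad |\mathbf b|^2+|\partial_t\xi|\lesssim\eta .$$

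The part of $\{\xi>0\}$ where $\ell\le d\le2\ell$ has measure at most
$$C\min\big(\ell,\;N^5\cdot\ell\cdot\ell\cdot\ell/N\big)\le CN^2\ell^2 .$$
Summing over dyadic $\ell$ gives $\|\eta\|_{L^2(Q_T)}\lesssim1$. Thus the viscous term is bounded. The terms at $t=0$ and $t=T$ are bounded too.

Young's inequality gives
$$(\rho u\otimes u+PI):\nabla(\xi\nu)\ge\tfrac34\eta\big(P+\rho(u\cdot\nu)^2\big)-C(e+P).$$
This also holds on $\{d>d_0\}$, where $\eta$ is bounded. Since $P\gtrsim\rho^\gamma$ and $\gamma>1$,
$$|m\cdot\nu\,\partial_t\xi|\le\tfrac14\eta\big(P+\rho(u\cdot\nu)^2\big)+C\eta .$$
Therefore $\iint\eta\,(P+\rho(u\cdot\nu)^2)\lesssim1$. On the set in the statement, $s\le\frac12$, so $\eta\gtrsim\delta^{\varepsilon-1}/N$. ∎

Take $N=\delta^{-1/2}$, and let $Z$ be a net with spacing $\delta$ in time and $\delta^{3/4}$ in space. With $\varepsilon=1/4$, summation over dyadic layers gives
$$\int_0^T\!\!\int_{\{d<\delta\}}\big(P+\rho(u\cdot\nu)^2\big)\lesssim\delta^{1/4}. \tag{4.1}$$

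The next proposition also controls the tangential kinetic energy.

**Proposition 7.** *If $\gamma>6/5$, there is $\kappa>0$ such that, for every interval $\mathcal I\Subset(0,T)$,*
$$\int_{\mathcal I}\int_{\{d<\delta\}}\rho|u|^2\le C_{\mathcal I}\,\delta^\kappa .$$

*Proof.* Let $\delta$ be small and dyadic, and let $\mathcal S=\mathcal I\times\{\delta/4\le d\le4\delta\}$. Let $r\le c_1\delta$ be dyadic, where $c_1$ is a small dyadic constant. Throughout, $Y=1$. Put $\varepsilon=(10\gamma-12)/40$.

Let $\Lambda$ be the smallest of $1,4,4^2,\dots$ with $\Lambda^5\delta\ge r^\varepsilon$. Then $\Lambda\le4\delta^{-1/5}$. We consider the powers $N$ of $4$ with $\Lambda\le N\le\delta^{-1/2}$.

*Step 1: boxes and cells.* Take nested grids in $\mathbb R^4$ with time step $\delta$ and spatial step $(\delta/N)^{1/2}$. An *$N$-box* is a nonempty intersection of a grid box with $\mathcal S$.

At $(t_0,x_0)\in\mathcal S$, use the cell with parameters
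$$G=J+\frac{\nu(x_0)\otimes\nu(x_0)}{N\delta}+\Big(3+\frac1{N\delta}\Big)e_0\otimes e_0,\qquad a=\frac{c_1^2\delta}N .$$
It satisfies
$$w(Q)\approx\delta N^{-3},\qquad (aG_{00})^{1/2}\approx N^{-1}.$$

For the signed distance, Taylor's formula gives
$$d(x)-d(x_0)=\nu(x_0)\cdot(x-x_0)+O(|x-x_0|^2).$$
So, for small $c_1$, the spatial $r$-neighbourhood of $3Q$ lies in $(0,T)\times\{\delta/8\le d\le8\delta\}$.

The same formula shows that an $N$-box has $G$-diameter $O((\delta/N)^{1/2})$. On a box, and on the neighbourhood just described, $|\nu(x)-\nu(x_0)|^2\lesssim\delta/N\le N\delta$. Hence the matrices $G$ at different points of a box are comparable, and each box is covered by boundedly many cells centred in it. The neighbourhoods of their triples lie in a fixed dilate of the grid box, so they have bounded overlap. On these neighbourhoods,
$$G:\mathsf A+G_{00}P\lesssim e+\frac{P+\rho(u\cdot\nu)^2}{N\delta}. \tag{4.2}$$

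*Step 2: one family of boxes.* Let $\mathcal F$ be a family of $O(N^5)$ $N$-boxes. With $F$ as in Lemma 4, put $X_B=\int_{B\cap\{F\ge1\}}F$. Sum Lemma 4 over the associated cells. Its three terms are bounded as follows.

- By (4.2) and Lemma 6, with one boundary point for each box, the first terms sum to $O(\delta^{-\varepsilon})$.
- The viscous terms sum to $O\big((\delta N^{-3}\cdot N^5)^{1/2}\big)=O(1)$.
- The last terms sum to $O(\Lambda/N)=O(1)$.

Thus
$$\sum_{B\in\mathcal F}X_B^{3/4}\lesssim r^{-2\varepsilon}(N^3/\delta)^{1/4}.$$
By Chebyshev's inequality, apart from at most $(N/4)^5$ exceptional boxes,
$$X_B\lesssim r^{-3\varepsilon}N^{-20/3}(N^3/\delta)^{1/3}.$$

Let $V_N$ be the integral of $\Psi1_{\{F\ge1\}}$ over the nonexceptional boxes. Summing the last bound gives the first estimate below. The second follows from (3.3) and Lemma 6.
$$V_N\lesssim r^{\alpha-3\varepsilon}(\Lambda N^2\delta)^{-1/3},\qquad V_N\lesssim r^{2\gamma-3-\varepsilon}N\delta .$$
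Multiply the sixth power of the first estimate by the second. Since $N\ge\Lambda$ and $\Lambda^5\delta\ge r^\varepsilon$,
$$V_N^7\lesssim\frac{r^{10\gamma-12-19\varepsilon}}{\Lambda^2N^3\delta}\le r^{10\gamma-12-20\varepsilon}=r^{20\varepsilon}. \tag{4.3}$$

*Step 3: iteration.* Start with the largest $N$ and the family of all $N$-boxes. Their number is $O(N\delta^{-2})=O(N^5)$. The exceptional boxes lie in at most $(N/4)^5$ boxes of level $N/4$. Apply Step 2 to these, and continue down to $N=\Lambda$.

If $\Lambda=1$, no exceptional box remains. Otherwise, the remaining boxes project onto a set of times of measure at most $(\Lambda/4)^5\delta<r^\varepsilon$.

There are $O(\log(1/r))$ levels, and $\Psi\lesssim r^\alpha$ on $\{F<1\}$. Combine (4.3), (3.3) and Chebyshev's inequality in time. We obtain $\kappa_1>0$ and sets $\mathcal B_{r,\delta}\subset\mathcal I$ such that
$$|\mathcal B_{r,\delta}|\lesssim r^{\kappa_1},\qquad r^{-3}\int_{\{\delta/4\le d\le4\delta\}}g_1(t)\,dx\lesssim r^{\kappa_1}\quad(t\in\mathcal I\setminus\mathcal B_{r,\delta}). \tag{4.4}$$

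*Step 4: kinetic energy.* Let $0\le\chi_\delta\le1$ be supported in $\{\delta/2\le d\le3\delta\}$ and equal to one on $\{\delta\le d\le2\delta\}$, with $|\nabla\chi_\delta|\lesssim1/\delta$. Hardy's inequality gives
$$\delta^{-1}\|\chi_\delta v\|_2+\|\nabla(\chi_\delta v)\|_2\lesssim\|\nabla v\|_2 .$$

Apply (3.4) to $\chi_\delta v$ with $r_0=c_1\delta$. The series converges in $L^6$, and $m(t)\in L^{5/3}$ for each fixed $n$. So $\int m\cdot\chi_\delta v$ is a sum of terms $\int m_r\cdot\varphi$, at most two for each $r\le c_1\delta$. Each $\varphi$ is supported in $\{\delta/4\le d\le4\delta\}$ and satisfies
$$\|\varphi\|_2\lesssim r\|\nabla v\|_2,\qquad \|\varphi\|_\infty\lesssim r^{-1/2}\|\nabla v\|_2 .$$

Use the first bound on $\{y\le1\}$ and the second on $\{y>1\}$. For $t\notin\mathcal B_{r,\delta}$, (4.4) gives
$$\Big|\int m_r\cdot\varphi\Big|\lesssim r^{\kappa_1/2}\|\nabla v\|_2 .$$
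The union of the sets $\mathcal B_{r,\delta}$ over $r$ has measure $O(\delta^{\kappa_1})$, and on it we use (3.1).

Finally, $e=m\cdot v+m\cdot u_B$, and $m$ is bounded in $L^\infty_tL_x^{2\gamma/(\gamma+1)}$. Hence $\int_{\mathcal I}\int\chi_\delta e\lesssim\delta^\kappa$ for some $\kappa>0$. Sum over dyadic layers. ∎

## 5. The pressure estimate

Fix $0<\sigma<\alpha/6$ and $3/\sigma<q<\infty$, and put $1/s=1/2+1/q$. Let $\mathcal A=\nabla\Delta^{-1}$ and $\mathcal R=\nabla\mathcal A$ on $\mathbb R^3$. Extend $u$ boundedly to $H^1(\mathbb R^3)$. We use the commutator estimate [FN, Theorem 10.28]:
$$\|u_j\mathcal R_{ij}f-\mathcal R_{ij}(u_jf)\|_{H^{1-3/q}}\lesssim\|u\|_{H^1}\|f\|_{L^q}. \tag{5.1}$$

Suppose $f$ is bounded, has compact support in $Q_T$, and satisfies $\partial_tf+\operatorname{div}(fu)=g\in L^2_tL^s_x$. Put $\mathcal Z[f]=(\partial_t+u\cdot\nabla)\mathcal Af$. This is the commutator in (5.1) plus $\mathcal Ag$, so
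$$\|\mathcal Z[f]\|_{L^2H^{1-3/q}_{\rm loc}}\lesssim\|f\|_{L^\infty L^q}+\|g\|_{L^2L^s}. \tag{5.2}$$
For $\zeta\in C_c^\infty(Q_T)$, testing the momentum equation with $\zeta\mathcal Af$ gives
$$\iint\zeta\,(Pf-S:\mathcal Rf)=-\iint\big(m\,\partial_t\zeta+(m\otimes u+PI-S)\nabla\zeta\big)\cdot\mathcal Af-\langle\zeta m,\mathcal Z[f]\rangle. \tag{5.3}$$

To justify this, first mollify $f$ in space. The test function is then admissible. The integral of $\zeta m\cdot\mathcal Z$ equals the Sobolev pairing, by truncation of $u$ and dominated convergence. By the Friedrichs commutator lemma [DL], the sources of the mollified equations converge to $g$ in $L^2L^s$. Now (5.1) allows us to remove the mollification.

This argument uses only the momentum equation and the bounds
$$m,\ m\otimes u,\ P\in L^\infty L^1,\qquad u\in L^2H^1,\qquad \zeta m\in L^2H^{-1+\sigma}.$$
It will therefore also apply to the limit.

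**Proposition 8.** *For $\mathcal K\Subset Q_T$, $\varepsilon>0$ and $\ell\ge1$,*
$$\int_{\mathcal K\cap\{\rho>\ell\}}P\le C_{\mathcal K,\varepsilon}\,\ell^{-1/3+\varepsilon}.$$

*Proof.* We first show that, on compact sets and for small $r$,
$$\int\rho_r^{1/3}P_r\lesssim_{\varepsilon'}r^{-\varepsilon'}\qquad(\varepsilon'>0). \tag{5.4}$$
Let $\sharp$ denote mollification at scale $r$ in space and $r^5$ in time. Then $\det\mathsf A^\sharp\ge\rho^\sharp(P^\sharp)^3$. Apply Proposition 3 on fixed cells, with $\mathsf T=\mathsf A^\sharp$, $f=0$ and $F=(\rho^\sharp)^{1/3}P^\sharp$. This gives $\int F\lesssim r^{-\varepsilon'}$. Since $|\partial_t\rho_r|\lesssim r^{-4}$, we have $\rho_r(t)\le\rho^\sharp(t')+C$ for $|t-t'|\le r^5$. Fubini's theorem now gives (5.4).

Choose a smooth $0\le b_0\le1$ that vanishes on $[0,\frac12]$ and equals one on $[1,\infty)$. Choose a cutoff $0\le\zeta\le1$ equal to one on $\mathcal K$. Put
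$$f=\zeta\,b_0(\rho/\ell),\qquad \tilde f=\omega_r*\omega_r*f .$$
By (1.1), the source $g$ of $f$ is bounded in $L^2$, uniformly in $\ell$. Apply (5.3) to $f-\tilde f$.

- The viscous term on the left is $O(\|f\|_2)=O(\ell^{-1/2})$.
- The first term on the right is $O(r^{1/2})$, because $\mathcal Af$ is uniformly $\frac12$-Hölder in $x$.
- By (5.2) and the Friedrichs lemma, $\mathcal Z[f-\tilde f]$ is bounded in $L^2H^{1-3/q}_{\rm loc}$. It is also $O(r)$ in $L^2H^{-2}_{\rm loc}$. Indeed, $\partial_t\mathcal Af$ is bounded in $L^2_{\rm loc}$, $\mathcal R(f-\tilde f)=O(r)$ in $L^\infty H^{-1}$, and $H^1\cdot H^2\subset H^1$. By interpolation and Proposition 5, the last term of (5.3) is $O(r^c)$ for some fixed $0<c\le\frac12$.

Finally, $f_r\le\min(1,2\rho_r/\ell)\le(2\rho_r/\ell)^{1/3}$. So (5.4) gives
$$\iint\zeta P\tilde f=\iint(\zeta P)_rf_r\lesssim\ell^{-1/3}r^{-\varepsilon'} .$$
Altogether,
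$$\iint\zeta Pf\lesssim\ell^{-1/3}r^{-\varepsilon'}+\ell^{-1/2}+r^c .$$
For large $\ell$, take $r=\ell^{-1/c}$ and $\varepsilon'=c\varepsilon$. For bounded $\ell$, use (3.1). ∎

## 6. Proof of Theorem 1

We restore the index $n$ and pass to subsequences freely. A bar denotes a weak limit.

### Step 1: weak limits

By (3.1) and the equations,
$$\rho_n\to\rho\ \text{ in }C_wL^\gamma,\qquad m_n\to m\ \text{ in }C_wL^{2\gamma/(\gamma+1)},\qquad u_n\rightharpoonup u\ \text{ in }L^2H^1 .$$
Proposition 8 proves (c). Together with (4.1), and with (3.1) near $t=0$ and $t=T$, it also gives
$$\lim_{\ell\to\infty}\sup_n\iint_{\{\rho_n>\ell\}}P_n=0. \tag{6.1}$$
Thus $P_n$ is equi-integrable on $Q_T$, and $n^{-6}\rho_n^5\to0$ in $L^1(Q_T)$.

For admissible $b$, (1.1) gives $b(\rho_n)\to\overline b$ in $C_wL^q$. Hence $b(\rho_n)u_n\rightharpoonup\overline b\,u$.

Let $\vartheta_k$ be smooth, concave and nondecreasing, equal to the identity on $[0,k]$ and constant on $[3k,\infty)$. Uniformly in $n$,
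$$\|\rho_n-\vartheta_k(\rho_n)\|_{L^\infty L^1}\lesssim k^{1-\gamma},\qquad \|m_n-\vartheta_k(\rho_n)u_n\|_{L^1}\lesssim k^{(1-\gamma)/2}.$$
Letting $n\to\infty$ and then $k\to\infty$ shows that $m=\rho u$. The continuity equation passes to the limit with its data.

### Step 2: convection

Proposition 5, with an exponent slightly larger than $\sigma$, controls the high spatial frequencies of $\zeta m_n$. The convergence in $C_w$ controls the low ones. Therefore
$$\zeta m_n\to\zeta m\quad\text{strongly in }L^2H^{-1+\sigma}. \tag{6.2}$$

Let $u_n^L=u_n\min(1,L/|u_n|)$. At times when $\|u_n\|_{H^1}\le M$,
$$\|u_n-u_n^L\|_{H^1}\lesssim M,\qquad \|u_n-u_n^L\|_2\lesssim M^3L^{-2}.$$
The other times have measure $O(M^{-2})$. So, for $\zeta\ge0$,
$$\iint\zeta\,|m_n\otimes(u_n-u_n^L)|=\iint\zeta\,m_n\cdot(u_n-u_n^L)\lesssim M^{-2}+M^{1+2\sigma}L^{-2\sigma}.$$
The left side thus tends to zero as $L\to\infty$, uniformly in $n$. It follows that $m_n\otimes u_n$ is locally equi-integrable.

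By (6.2), $m_n\otimes u_n^L\rightharpoonup m\otimes\overline{u^L}$. Also $\overline{u^L}\to u$ in $L^1$ as $L\to\infty$. Consequently,
$$m_n\otimes u_n\rightharpoonup\rho u\otimes u\quad\text{in }L^1_{\rm loc}(Q_T). \tag{6.3}$$
The limit satisfies the momentum equation with pressure $\overline p$.

### Step 3: the effective viscous flux

Take a cutoff $\chi$ equal to one on the support of $\zeta$. Apply (5.3) to $f_n=\chi\vartheta_k(\rho_n)$, and in the limit system to $f=\chi\overline{\vartheta_k}$.

We have $\mathcal Af_n\to\mathcal Af$ locally uniformly. Also $f_n$ and $\mathcal Rf_n$ converge strongly in $L^2H^{-1}_{\rm loc}$, so their products with $u_n$ converge in distributions. By (5.2), $\mathcal Z[f_n]\rightharpoonup\mathcal Z[f]$. With (6.2) and (6.3), the right sides of (5.3) converge.

On the left, integration by parts gives
$$\int\zeta S:\mathcal Rf=(2\mu+\lambda)\int\zeta f\operatorname{div}u+2\mu\int u_i\,(f\partial_i\zeta-\mathcal R_{ij}f\,\partial_j\zeta),$$
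and the last integral passes to the limit. Hence
$$\overline{p\vartheta_k}-\overline p\;\overline{\vartheta_k}=(2\mu+\lambda)\big(\overline{\vartheta_k\operatorname{div}u}-\overline{\vartheta_k}\operatorname{div}u\big). \tag{6.4}$$

At a.e. point let $X,X'$ be independent random variables whose law is the Young measure of $\rho_n$. By (6.1), the left side of (6.4) equals
$$\tfrac12\mathbb E\big[(p(X)-p(X'))(\vartheta_k(X)-\vartheta_k(X'))\big].$$
It is nonnegative. Since $|p(X)-p(X')|\ge c|X-X'|-C$, it is also at least $cV_k-C$, where $V_k=\mathbb E|\vartheta_k(X)-\vartheta_k(X')|^2$.

The integral of the right side of (6.4) is at most $C(\iint V_k)^{1/2}$. So $\iint V_k\le C$, and Fatou's lemma gives
$$\iint_{Q_T}\mathbb E|X-X'|^2<\infty. \tag{6.5}$$

### Step 4: renormalization up to the inflow boundary

Suppose $z$ is bounded and $\partial_tz+\operatorname{div}(zu)=g\in L^2$ in $Q_T$. By [DL], $z\in C([0,T];L^1)$ and, for $b\in C^1$,
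$$\partial_tb(z)+\operatorname{div}(b(z)u)+(zb'(z)-b(z))\operatorname{div}u=b'(z)g. \tag{6.6}$$

Let $\chi_h=\min((d/h-1)_+,1)$. Hardy's inequality gives $\iint|v||\nabla\chi_h|\to0$ as $h\to0$. The function $u_B\cdot\nabla d$ is continuous near $\partial\Omega$ and positive on $\Gamma_{\rm in}$. Testing with $\varphi\chi_h$ therefore shows that $z$ has inflow value $z_B$, in the sense of (1.1), exactly when
$$\frac1h\int_0^T\!\!\int_{\{h<d<2h\}}z\varphi\to\int_0^T\!\!\int_{\Gamma_{\rm in}}z_B\varphi\qquad\text{for all }\varphi\in C_c([0,T]\times(\Omega\cup\Gamma_{\rm in})). \tag{6.7}$$

Let $k>\max\rho_B$, and extend $\rho_B$ continuously to $\overline\Omega$. By (1.1), the limits $\overline{\vartheta_k}$ and $\overline{\vartheta_k^2}$ have inflow values $\rho_B$ and $\rho_B^2$. Expanding the square and using (6.7) gives
$$\frac1h\int_0^T\!\!\int_{\{h<d<2h\}}\varphi\,\mathbb E|\vartheta_k(X)-\rho_B|^2\to0 .$$
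By Jensen's inequality, $b(\overline{\vartheta_k})$ has inflow value $b(\rho_B)$ for every admissible $b$. It satisfies (6.6) with $z=\overline{\vartheta_k}$ and source
$$g_k=\overline{(\vartheta_k-\rho\vartheta_k')\operatorname{div}u}.$$

Suppose $b'$ is supported in $[0,M]$ and $k>2M$. If $\overline{\vartheta_k}\le M$ and $X>k$, then $\vartheta_k(X)\le2|\vartheta_k(X)-\overline{\vartheta_k}|$. By Cauchy–Schwarz, Jensen's inequality and (6.5),
$$\|b'(\overline{\vartheta_k})g_k\|_{L^1}\lesssim\Big(\iint\mathbb E\big[|X-X'|^21_{X>k}\big]\Big)^{1/2}\to0 .$$
Since $\overline{\vartheta_k}\to\rho$ in $C([0,T];L^1)$, identity (1.1) holds for $(\rho,u)$.

### Step 5: strong convergence of the density

Let $L_k(z)=z\int_1^z\vartheta_k(s)s^{-2}\,ds$. This function is convex, and $zL_k'-L_k=\vartheta_k$. It is the sum of a linear function and a function $b_k$ that is constant for large $z$. Identity (1.1) extends to $b_k$ by using $b_k(\cdot+\eta)$ and letting $\eta\to0$.

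The function $\Delta_k=\mathbb EL_k(X)-L_k(\rho)$ is bounded and nonnegative. It has zero initial and inflow values. By (6.4),
$$\partial_t\Delta_k+\operatorname{div}(\Delta_ku)=\vartheta_k(\rho)\operatorname{div}u-\overline{\vartheta_k\operatorname{div}u}\le\big(\vartheta_k(\rho)-\overline{\vartheta_k}\big)\operatorname{div}u .$$

Test with $\chi_h$. For $\eta>0$ we have $u_B\cdot\nabla d\le\eta+(u_B\cdot\nabla d-\eta)_+$, and (6.7) applies to the last function. Thus $\limsup_{h\to0}\int_0^\tau\!\int\Delta_ku\cdot\nabla\chi_h\le0$, and
$$\int_\Omega\Delta_k(\tau)\le C\|\vartheta_k(\rho)-\overline{\vartheta_k}\|_{L^2(Q_T)} .$$

The difference on the right tends to zero a.e. It is dominated by $\mathbb E|X-\rho|$, which is in $L^2$ by (6.5). Fatou's lemma gives $\mathbb E[X\log X]=\rho\log\rho$ a.e., so the Young measure is a Dirac mass.

With (6.1), we conclude that
$$\rho_n\to\rho,\qquad p_n(\rho_n)\to p(\rho),\qquad H_n(\rho_n)\to H(\rho)\qquad\text{in }L^1(Q_T). \tag{6.8}$$
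So $(\rho,u)$ is a renormalized weak solution.

### Step 6: the energy inequalities

By (3.1) and (6.3),
$$m_n\otimes u_n\overset{*}{\rightharpoonup}\rho u\otimes u+\mathfrak N\qquad\text{in the dual of }L^1(0,T;C(\overline\Omega)),$$
where $\mathfrak N(t)$ is a positive semidefinite matrix-valued measure on $\partial\Omega$. Put $D(t)=\frac12\operatorname{tr}\mathfrak N(t)(\partial\Omega)$.

By (4.1), $\nu\cdot\mathfrak N\nu=0$, and hence $\mathfrak N\nu=0$. Thus every $C^1$ extension $U$ of $u_B$ satisfies
$$-\int_{\partial\Omega}\nabla U:d\mathfrak N(t)\le2KD(t). \tag{6.9}$$

Take (1.2) and (1.3) at level $n$, where the defect is zero. Multiply by a nonnegative continuous function of $\tau$ and integrate. The dissipation is weakly lower semicontinuous. The kinetic energy contributes the extra term $D(\tau)$, and convection contributes the left side of (6.9). All other terms converge, by Step 1, (6.8) and the choice of initial data.

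This proves (a). The exceptional set of times can be chosen independently of the test pair, because $C^1(\overline{Q_T})$ is separable.

If $\gamma>6/5$, Proposition 7 gives $\mathfrak N=0$. If $K=0$, we may discard the nonnegative term $D(\tau)$ on the left. This proves (b).

### Step 7: stability

This is the argument of [KNS], with $D$ retained. The field
$$\mathbf z=\partial_tU+(U\cdot\nabla)U+\nabla p(R)/R$$
is bounded, and $R\mathbf z=\operatorname{div}S(\nabla U)$. Test this equation with $u-U$ and combine it with (1.3). The dissipation becomes $S(\nabla(u-U)):\nabla(u-U)$. The volume integrand on the right becomes
$$(\rho-R)\,\mathbf z\cdot(U-u)-\rho\,(u-U)\otimes(u-U):\nabla U-\big(p(\rho)-p(R)-p'(R)(\rho-R)\big)\operatorname{div}U .$$

By the strict convexity and growth of $H$, we have $E(\rho|R)\gtrsim|\rho-R|^2$ for $\rho\le2\max R$, and $E(\rho|R)\gtrsim1+\rho^\gamma$ otherwise. So, for every $\eta>0$, this integrand is at most
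$$\eta|u-U|^2+C_\eta\big(\rho|u-U|^2+E(\rho|R)\big).$$
For small $\eta$, Poincaré's inequality absorbs the first term into the dissipation. Also $E(\rho_B|R)\lesssim|\rho_B-R|^2$. Gronwall's lemma, applied to $\mathcal E+D$, proves (d). ∎

## References

- [AFN] A. Abbatiello, E. Feireisl, A. Novotný, *Generalized solutions to models of compressible viscous fluids*, arXiv:1912.12896.
- [B] Y. Brenier, *Polar factorization and monotone rearrangement of vector-valued functions*, Comm. Pure Appl. Math. 44 (1991).
- [BE] S. Bubeck, R. Eldan, *The entropic barrier: exponential families, log-concave geometry, and self-concordance*, Math. Oper. Res. 44 (2019).
- [CJN] T. Chang, B. J. Jin, A. Novotný, *Compressible Navier–Stokes system with general inflow-outflow boundary data*, SIAM J. Math. Anal. 51 (2019).
- [DL] R. J. DiPerna, P.-L. Lions, *Ordinary differential equations, transport theory and Sobolev spaces*, Invent. Math. 98 (1989).
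- [FN] E. Feireisl, A. Novotný, *Singular Limits in Thermodynamics of Viscous Fluids*, Birkhäuser, 2009.
- [FNP] E. Feireisl, A. Novotný, H. Petzeltová, *On the existence of globally defined weak solutions to the Navier–Stokes equations*, J. Math. Fluid Mech. 3 (2001).
- [HPZ] G. Hong, H. Peng, C. Zhu, *Global renormalized finite-energy weak solutions to the three-dimensional compressible Navier–Stokes system on tori for $\gamma>4/3$*, arXiv:2611.25843.
- [KNS] Y.-S. Kwon, A. Novotný, V. Satko, *Dissipative solutions to compressible Navier–Stokes equations with general inflow-outflow data: existence, stability and weak strong uniqueness*, arXiv:1905.02667.
- [KS] A. K. H. Kim, R. J. Samworth, *Global rates of convergence in log-concave density estimation*, Ann. Statist. 44 (2016).
- [L] P.-L. Lions, *Mathematical Topics in Fluid Mechanics, Vol. 2*, Oxford University Press, 1998.
- [LZ] Y. Liu, P. Zhang, *Compactness from fractional momentum bounds and weak solutions of the compressible Navier–Stokes equations*, arXiv:2611.27830.
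- [S] D. Serre, *Divergence-free positive symmetric tensors and fluid dynamics*, Ann. Inst. H. Poincaré Anal. Non Linéaire 35 (2018).
- [Y] C. Yu, *Endpoint compactness and finite-energy weak solutions for the 2D isothermal compressible Navier–Stokes*, arXiv:2610.12387.
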